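\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\bEmb}{\overline{\operatorname{Emb}}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Apl}{A_{PL}}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
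\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Rational homotopy of spaces of embeddings]{Formality and the rational homotopy type of spaces of embeddings in codimension $>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational homotopy type of the space of embeddings modulo immersions of any closed orientable manifold in Euclidean space, in every even codimension greater than two. The answer is a hairy graph complex built from the rational homotopy type of the manifold. This was known for embeddings that are regularly homotopic into a linear subspace of codimension two. In odd codimension the same answer holds when the top Pontryagin class of the normal bundle vanishes rationally, and the underlying formality statement is false when it does not.

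The proof combines Goodwillie--Weiss calculus with a relative formality theorem for the little disks operads in which the source varies along the manifold. A count of degrees of graphs leaves a single obstruction, which we identify with a characteristic class.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact smooth manifold of dimension $m\geq1$, possibly with boundary, and let $f\colon M\to\R^n$ be an immersion of codimension $c=n-m\geq3$ with normal bundle $\nu$. The \emph{space of embeddings modulo immersions} $\bEmb_f(M,\R^n)$ is the homotopy fiber over $f$ of the inclusion
$$\Emb(M,\R^n)\longrightarrow\Imm(M,\R^n).$$
Smale--Hirsch theory reduces immersions to bundle theory, so this fiber is where the knotting takes place. Its components surject onto the isotopy classes of embeddings regularly homotopic to $f$.

Haefliger's theory \cite{Ha} describes such spaces in the metastable range. Embedding calculus \cite{We,GW,GK} describes them in all degrees, as the homotopy limit of a diagram $F_f$ of configuration spaces. For long knots, Lambrechts, Turchin and Voli\'c \cite{LTV} showed how to evaluate such a limit rationally. They observed that the forms attached to Kontsevich's graphs have degrees too large to survive on configurations contained in a line. This makes the inclusion of the little intervals into the little disks formal, which makes the diagram formal, which in turn removes all higher differentials.

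The method was carried over to higher-dimensional sources by Arone, Lambrechts and Voli\'c \cite{ALV} and by Arone and Turchin \cite{AT1}. The strongest result we know for Euclidean targets is that of Fresse, Turchin and Willwacher \cite[Corollary 1.3 and \S1.3]{FTW20}. They express the rational homotopy type of $\bEmb_f(M,\R^n)$ through a graph complex whenever $f$ is \emph{flat}, by which we mean that it factors through $\R^{n-2}\subset\R^n$. Abramyan \cite{Ab} studies other targets for parallelized sources. Flatness is a real restriction. For instance, $\mathbb{C}P^2$ embeds in $\R^8$ and $\mathbb{H}P^2$ embeds in $\R^{14}$, but neither admits a flat immersion there.

We address the problem of what happens without flatness. The answer is governed by one characteristic class. Let $\widetilde M$ be the orientation double cover of $M$, and set
$$
\theta(f)=\begin{cases}
e(\nu)\in H^{c}(\widetilde M;\Q)&\text{if $c$ is even},\\
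p_{(c-1)/2}(\nu)\in H^{2c-2}(\widetilde M;\Q)&\text{if $c$ is odd}.
\end{cases}
$$
For a commutative differential graded algebra (cdga) $A$, let $\HGC_{A,n}$ be the $L_\infty$-algebra of connected graphs with hairs labeled by $A$, and let $\MC_\bullet(\HGC_{A,n})$ be its Maurer--Cartan space. Both are recalled in Section~\ref{S:graphs}.

\begin{thm}\label{T:main}
Suppose that $c\geq3$ and $\theta(f)=0$, and let $A$ be a cdga model of $M$. Then the components of $\bEmb_f(M,\R^n)$ are nilpotent, and there is a map
$$\bEmb_f(M,\R^n)\longrightarrow\MC_\bullet(\HGC_{A,n})$$
which is finite-to-one on $\pi_0$ and is a rationalization on each component. In particular, if a component is sent to that of the Maurer--Cartan element $\beta$, then its rational homotopy groups are the homology groups in positive degrees of the twisted complex $\HGC_{A,n}^{\beta}$.
\end{thm}

The normal Euler class of a closed orientable submanifold of $\R^n$ is zero. Half of all codimensions therefore need no hypothesis.

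\begin{cor}\label{C:even}
The conclusion of Theorem~\ref{T:main} holds for every embedding of a closed orientable manifold in even codimension $c\geq4$.
\end{cor}

In odd codimension the theorem applies to all immersions with $2n\geq3m+3$, and to all immersions of manifolds with trivial rational Pontryagin classes. Behind these statements is the following result, which decides exactly when the formality argument of \cite{LTV} extends to a closed orientable submanifold of $\R^n$.

\begin{thm}\label{T:formal}
Suppose that $c\geq3$.
\begin{itemize}
\item[(i)] For fixed $M$ and $n$, the rationalization of the diagram $F_f$ depends only on $\theta(f)$. If $\theta(f)=0$, then $F_f$ is formal.
\item[(ii)] Let $f$ be an embedding of a closed connected orientable manifold. Then $F_f$ is formal if and only if $c$ is even, or $c$ is odd and $p_{(c-1)/2}(\nu)=0$ in $H^{2c-2}(M;\Q)$.
\end{itemize}
\end{thm}

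Here is an outline of the proof. An immersion determines a family of maps $E_m\to E_n$ of little disks operads, parametrized by $M$, and this family determines $F_f$. This point of view goes back to Boavida de Brito and Weiss \cite{BW}. Each member of the family is rationally trivial by relative formality, and we need to trivialize all of them at once. The obstructions lie in the cohomology of $M$ with coefficients in a graph homology computed in \cite{FTW17}. The degree count of \cite{LTV} now enters with $M$ in the role of the configuration space on the line: every graph containing a cycle has degree greater than $\dim M$. Of the trees only one survives, the single edge if $c$ is even and the tripod if $c$ is odd. The resulting obstruction is a characteristic class that vanishes for flat immersions, and this forces it to be a multiple of $\theta(f)$.

For the converse, we show that the Gauss class of an embedding of odd codimension satisfies Arnold's three-term relation on $M^3$ only up to an error term given by $p_{(c-1)/2}(\nu)$. That identity is a form of Massey's constraint on the cohomology of normal sphere bundles \cite{Ma}, and for $(m,n)=(4,7)$ it corresponds to the equation of Bo\'echat and Haefliger \cite{BH}. The tripod is also responsible for the failure of relative formality in codimension one, found by Turchin and Willwacher \cite{TW}.

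The new ingredient is Theorem~\ref{T:formal}. The passage from a formal diagram to the graph complex follows \cite{FTW20}, and we include proofs because flatness is built into the statements there. We do not give a graph model when $\theta(f)\neq0$, and we do not determine which Maurer--Cartan elements come from embeddings.

\subsection{Organization of the paper}
Section~\ref{S:operads} introduces the diagram $F_f$ and recovers it from a map of operads. Section~\ref{S:graphs} computes the homotopy limit of a formal diagram, and Section~\ref{S:rat} compares the homotopy limit of $F_f$ with that of its rationalization. The relative formality theorem is proved in Section~\ref{S:formality} and its converse in Section~\ref{S:odd}. Section~\ref{S:proof} deduces the main results and treats the projective planes.

\section{Embedding calculus and families of little disks operads}\label{S:operads}

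This section collects the background we need. We use the language of $\infty$-categories, so limits, colimits and mapping spaces are derived. Cohomology has rational coefficients. We write $\Fin$ for the category of finite sets, including the empty set.

\subsection{The diagram $F_f$}
Let $\calO$ be the poset of open subsets of the interior of $M$ that are diffeomorphic to a finite disjoint union of copies of $\R^m$. By Smale--Hirsch theory we may replace immersions by bundle monomorphisms. For $U\in\calO$, let $F_f(U)$ be the homotopy fiber over $df$ of the derivative map from $\Emb(U,\R^n)$ to the space of fiberwise injective linear maps $TU\to\R^n$. Since $c\geq3$, the convergence theorem of Goodwillie, Klein and Weiss \cite{GK,GW} gives
\begin{equation}\label{E:GKW}
\bEmb_f(M,\R^n)\simeq\holim_{U\in\calO^{op}}F_f(U).
\end{equation}

For a finite set $S$, let $\Conf(S)$ be the space of injections $S\to\R^n$, and let $\Conf(S,M)$ be the space of injections $S\to M$. Evaluation at one point of each component is an equivalence $F_f(U)\simeq\Conf(\pi_0U)$. In particular $F_f(U)$ is simply connected and of finite type.

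The algebra $H(S)=H^*(\Conf(S))$ is generated by classes $\omega_{ij}$ of degree $n-1$, for $i,j\in S$, with relations
\begin{gather*}
\omega_{ii}=0,\qquad\omega_{ji}=(-1)^n\omega_{ij},\qquad\omega_{ij}^2=0,\\
\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0.
\end{gather*}
Relabeling the indices makes $H$ a covariant functor on $\Fin$, and $H^*(F_f)=H\circ\pi_0$.

\begin{definition}
The diagram $F_f$ is \emph{formal} if the diagram of cdgas $\Apl(F_f)$ is joined to $H\circ\pi_0$ by natural quasi-isomorphisms.
\end{definition}

\subsection{Diagrams from maps of operads}
Let $\xi$ be a vector bundle of rank $m$ over a space $B$. A \emph{$\xi$-framing} of an $m$-manifold $V$ is a bundle map $TV\to\xi$. Finite disjoint unions of $\xi$-framed disks, with embeddings that preserve the framings up to a specified homotopy, form a symmetric monoidal $\infty$-category \cite{AF}. It is the envelope $\Env(E_\xi)$ of an operad $E_\xi$ whose space of colors is $B$. If $B$ is a point, this is the little disks operad $E_m$.

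In general $E_\xi$ is the colimit over $B$ of a family of copies of $E_m$; see \cite[\S\S2.3.4 and 5.4.2]{HA} and \cite[\S2]{HKK}. Consequently, for any operad $Q$,
\begin{equation}\label{E:sections}
\Map(E_\xi,Q)\simeq\{\text{sections of a fibration over $B$ with fiber }\Map(E_m,Q)\}.
\end{equation}
The fibration is pulled back from $BO(m)$, and \eqref{E:sections} is natural for bundle maps.

Suppose that $Q$ has a contractible space of colors. Each $U\in\calO$ is $TM$-framed, so a map $\varphi\colon E_{TM}\to Q$ gives a functor
$$\calO\longrightarrow\Env(E_{TM})\longrightarrow\Env(Q).$$
Let $F_\varphi$ be the restriction along this functor of the presheaf represented by the color of $Q$. Thus $F_\varphi(U)\simeq Q(\pi_0U)$. Homotopic maps give equivalent diagrams, and a map $Q\to Q'$ induces a map of diagrams.

Let $\gamma$ be the tautological bundle over the Grassmannian $\Gr_m(\R^n)$. If a disk $V$ is $\gamma$-framed, then the total space of the pullback of $\gamma^\perp$ to $V$ is an $n$-disk, and it is framed by the identification $\gamma\oplus\gamma^\perp=\R^n$. This thickening defines a map of operads
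$$\tau_n\colon E_\gamma\longrightarrow E_n.$$
Over $\Gr_m(\R^{n-2})$ the bundle $\gamma^\perp$ splits off a trivial summand $\R^2$. The restriction of $\tau_n$ to that subspace is therefore $\tau_{n-2}$ followed by the map $E_{n-2}\to E_n$ given by the product with $\R^2$.

The derivative of $f$ is a bundle map $TM\to\gamma$. Let $\varphi_f\colon E_{TM}\to E_\gamma\to E_n$ be the resulting composite.

\begin{lemma}\label{L:Ff}
The diagrams $F_{\varphi_f}$ and $F_f$ are equivalent.
\end{lemma}

\begin{proof}
The map $\varphi_f$ sends $U$ to the total space of $\nu|_U$, framed by $TU\oplus\nu=\R^n$. Hence $F_{\varphi_f}(U)$ is the homotopy fiber, over this framing, of the derivative map from $\Emb(\nu|_U,\R^n)$ to the space of framings of $\nu|_U$. Restriction to the zero section is a natural map from this space to $F_f(U)$. It commutes with the evaluation maps to $\Conf(\pi_0U)$, and both of these are equivalences.
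\end{proof}

\subsection{The rational little disks operad}
We use Kontsevich's formality theorem \cite{Ko,LV} in the rational form proved by Fresse and Willwacher \cite{FW}; see also \cite{Fr}. Let $P$ be the derived Sullivan realization of the Hopf cooperad $H^*(E_n)$. The theorem says that for $n\geq3$ there is a map of operads
$$\rho\colon E_n\longrightarrow P$$
which is a rationalization in each arity. By Lemma~\ref{L:Ff}, the diagram $F_f^\Q:=F_{\rho\varphi_f}$ is the objectwise rationalization of $F_f$.

The augmentations $H(S)\to\Q$ form a map of Hopf cooperads, so they give a map $\Com\to P$ out of the terminal operad. Since $\Env(\Com)=\Fin$, the spaces $P(S)$ become a contravariant functor $\Phi$ on $\Fin$. By construction, $\Phi$ is the derived realization of the diagram of cdgas $H$. Sullivan's theory \cite{BG} then shows that
\begin{equation}\label{E:formal}
\text{$F_f$ is formal if and only if }F_f^\Q\simeq\Phi\circ\pi_0.
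\end{equation}
We call the composite $E_\xi\to\Com\to P$ the \emph{trivial map}. For $\xi=TM$ its diagram is $\Phi\circ\pi_0$. So $F_f$ is formal as soon as $\rho\varphi_f$ is homotopic to the trivial map.

\section{Graphs and the homotopy limit of a formal diagram}\label{S:graphs}

In this section we compute $\holim\Phi\circ\pi_0$, adapting the argument of \cite{FTW20}. The first step replaces $\calO$ by the cartesian powers of $M$.

For a finite set $S$, let $\calO_S$ be the poset of pairs $(U,\alpha)$, where $U\in\calO$ and $\alpha\colon S\to\pi_0U$ is a map. Let $\calO_S^\circ$ be the subposet where $\alpha$ is bijective. Write $U_\alpha=\prod_{s\in S}U_{\alpha(s)}$ for the corresponding product of components of $U$.

\begin{lemma}\label{L:cofinal}
The nerve of $\calO_S$ is equivalent to $M^S$, naturally in $S$, and the nerve of $\calO_S^\circ$ corresponds to $\Conf(S,M)$. For any contravariant functor $G$ from $\Fin$ to spaces,
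$$\holim_{\calO^{op}}G\circ\pi_0\simeq\Map_{\Fin^{op}}(M^\bullet,G).$$
The same holds for functors to chain complexes, with the chains of $M^\bullet$ in place of $M^\bullet$.
\end{lemma}

\begin{proof}
We may replace $M$ by its interior. The sets $U_\alpha$ are contractible and open in $M^S$. Given $x\in M^S$, the pairs with $x\in U_\alpha$ form a cofiltered poset, since small balls around the distinct coordinates of $x$ give lower bounds. By \cite[Theorem A.3.1]{HA}, the homotopy colimit of the $U_\alpha$ is $M^S$. The same argument applies to $\calO_S^\circ$. This shows that the left Kan extension along $\pi_0$ of the constant one-point presheaf is $M^\bullet$, and the formula follows by adjunction.
\end{proof}

Let $\calG_h$ be the graded vector space spanned by connected graphs with $h\geq1$ numbered univalent vertices, called \emph{hairs}, whose other vertices, called \emph{internal}, are at least trivalent. Loops and multiple edges are allowed. A graph $\Gamma$ with $e$ edges and $v$ internal vertices has degree $|\Gamma|=(n-1)e-nv$. We use the usual sign rules \cite{Ko,LV}: edges have degree $n-1$, internal vertices have degree $-n$, and reversing an edge gives the sign $(-1)^n$.

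If $\Gamma$ has first Betti number $g$, then $e=v+h+g-1$ and $v\leq h+2g-2$. Hence
\begin{equation}\label{E:degree}
|\Gamma|\geq(n-2)h+(n-3)(g-1).
\end{equation}
As $n\geq4$, there are finitely many graphs in each degree, and all degrees are at least $2$.

Let $\calD(S)$ be the free graded commutative algebra on $\bigoplus_h\Q[S^h]\otimes_{\Sigma_h}\calG_h$. Its monomials are graphs with $S$ as their set of external vertices. The differential is the signed sum of the contractions of those edges which are not loops and have an internal endpoint. This is Kontsevich's graph algebra, in the version with loops and multiple edges used in \cite{FTW20}. It is a covariant functor on $\Fin$. There is a natural map of cdgas $\calD\to H$ which sends an edge from $i$ to $j$ to $\omega_{ij}$ and kills all graphs with internal vertices.

\begin{lemma}\label{L:D}
The map $\calD\to H$ is a cofibrant replacement in the projective model category of $\Fin$-diagrams of cdgas.
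\end{lemma}

\begin{proof}
The generators form retracts of sums of the representable functors $S\mapsto\Q[S^h]$, and the differential lowers the number of internal vertices. So $\calD$ is cofibrant.

That the map is a quasi-isomorphism follows by the standard induction \cite{Ko,LV}, which we recall. Let $\calD'\subset\calD(S\sqcup\{s\})$ be the subcomplex spanned by graphs in which $s$ is isolated, or is univalent and joined to a vertex of $S$. The quotient is spanned by two kinds of graphs: those in which $s$ is univalent and joined to an internal vertex, and those in which $s$ has valence at least two. The second kind spans a subcomplex, and contracting the edge at $s$ is a bijection from the first kind to the second. The quotient is therefore acyclic. Finally, $\calD'$ is free over $\calD(S)$ on $1$ and the edges from $s$ to $t\in S$, just as $H(S\sqcup\{s\})$ is free over $H(S)$ on $1$ and the $\omega_{st}$.
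\end{proof}

For a cdga $A$, the \emph{hairy graph complex} is
$$\HGC_{A,n}=\prod_{h\geq1}\Hom_{\Sigma_h}(\calG_h,A^{\otimes h}).$$
A graph $\Gamma$ with hairs labeled by $a_1,\dots,a_h$ has homological degree $|\Gamma|-\sum|a_i|$. By the Yoneda lemma, an element of degree zero is the same as a natural map of graded algebras $\calD(S)\to A^{\otimes S}$.

The condition that this map commute with the differentials is the Maurer--Cartan equation of the complete $L_\infty$-structure of \cite{FTW20}. The differential of that structure applies the differential of $A$, splits an internal vertex, or joins several hairs at a new vertex. In the last case the new vertex carries one new hair, labeled by the product of the old labels. The higher brackets join hairs of several graphs in the same way. Accordingly, the $r$-simplices of $\MC_\bullet(\HGC_{A,n})$ are the natural maps of cdgas
$$\calD(S)\longrightarrow A^{\otimes S}\otimes\Apl(\Delta^r).$$

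\begin{prop}\label{P:limit}
If $A$ is a cdga model of $M$, then $\holim\Phi\circ\pi_0\simeq\MC_\bullet(\HGC_{A,n})$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:cofinal} the limit is $\Map_{\Fin^{op}}(M^\bullet,\Phi)$. By the adjunction between $\Apl$ and realization \cite{BG}, this is the derived space of maps of diagrams of cdgas from $H$ to $\Apl(M^\bullet)$. We may replace the source by $\calD$ using Lemma~\ref{L:D}, and the target by $A^{\otimes\bullet}$ using the K\"unneth theorem. Tensoring with $\Apl(\Delta^r)$, $r\geq0$, gives a simplicial resolution of the target, and the mapping space computed with it is $\MC_\bullet(\HGC_{A,n})$.
\end{proof}

\section{Rationalization and the homotopy limit}\label{S:rat}

We now show that $\holim F_f$ is rationalized by $\holim F_f^\Q$, for every immersion $f$. For flat immersions this is \cite[Theorem 1.2]{FTW20}. The method is Sullivan's induction over a Postnikov tower \cite{Su}.

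The maps in the diagram $F_f$ are given by operadic composition with points of the connected spaces $E_n(r)$. It follows that $\pi_qF_f=G_q\circ\pi_0$, where $G_q(S)=\pi_q\Conf(S)$ is a contravariant functor on $\Fin$. For $q\geq2$ set
$$k_q=1+\frac{q-1}{n-2}.$$

\begin{lemma}\label{L:lim}
The derived limits $\lim^i(G_q\circ\pi_0)$ over $\calO^{op}$ are finitely generated and vanish for $i>mk_q$. The corresponding derived limits for $G_q\otimes\Q$ are obtained from them by tensoring with $\Q$.
\end{lemma}

\begin{proof}
Consider the cube $R\mapsto G_q(R)$, for $R\subset\{1,\dots,k\}$, whose maps forget points. These maps have compatible sections, given by adding points far away. So the total complex of the cube has cohomology only in degree zero, where it is the intersection $N_k$ of the kernels of the $k$ forgetful maps.

We have $N_k=0$ for $k\leq1$. For $k\geq2$, the group $N_k$ is the subgroup of $\pi_q(\bigvee_{k-1}S^{n-1})$ killed by collapsing any one sphere. By Hilton's theorem it is a sum of groups $\pi_q(S^j)$ with $j\geq(k-1)(n-2)+1$. Thus $N_k$ is finitely generated, and it is zero for $k>k_q$.

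Let $Z_k$ be the quotient of the representable functor $S\mapsto\Z[\{1,\dots,k\}^S]$ by the span of the non-surjective maps. Inclusion-exclusion resolves $Z_k$ by the projective functors $S\mapsto\Z[R^S]$, for $R\subset\{1,\dots,k\}$. Hence $\operatorname{RHom}(Z_k,G_q)$ is the total complex above, which is quasi-isomorphic to $N_k$.

Choose a finite simplicial set $K\simeq M$ of dimension at most $m$. By Lemma~\ref{L:cofinal}, the derived limits are the cohomology of $\operatorname{RHom}(C_*(K^\bullet),G_q)$, where $C_*$ denotes normalized chains. An $r$-simplex of $K^S$ is a map $S\to K_r$, and we filter by the cardinality of its image. The $k$th quotient of this filtration is concentrated in degrees $0,\dots,mk$, and in each degree it is a finite sum of copies of $Z_k$. So its contribution is a complex of finite sums of copies of $N_k$ in those degrees. Only $k\leq k_q$ contribute. The same computation applies to $G_q\otimes\Q$, with $N_k\otimes\Q$ in place of $N_k$.
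\end{proof}

\begin{prop}\label{P:rat}
The components of $\holim F_f$ are nilpotent. The map $\holim F_f\to\holim F_f^\Q$ is finite-to-one on $\pi_0$ and is a rationalization on each component.
\end{prop}

\begin{proof}
Let $Y_q$ be the homotopy limit of the objectwise $q$th Postnikov section of $F_f$. Then $Y_1$ is a point and $\holim F_f=\holim_qY_q$. Since $F_f$ takes simply connected values, its Postnikov tower is a tower of principal fibrations of diagrams \cite[\S7.2.2]{HTT}. We obtain fiber sequences
$$Y_q\longrightarrow Y_{q-1}\longrightarrow B_q,\qquad B_q=\holim K(G_q\circ\pi_0,q+1).$$
Here $B_q$ is an infinite loop space with $\pi_iB_q=\lim^{q+1-i}(G_q\circ\pi_0)$. These sequences map to the corresponding sequences $Y'_q\to Y'_{q-1}\to B'_q$ for $F_f^\Q$.

By Lemma~\ref{L:lim}, the groups $\pi_iB_q$ are finitely generated, and $\pi_iB'_q=\pi_iB_q\otimes\Q$. Both vanish for $i<q+1-mk_q$. This bound tends to infinity with $q$, because $m<n-2$. It is therefore enough to prove the statement for each map $Y_q\to Y'_q$.

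We use induction on $q$. The components of the fiber of a map between nilpotent spaces are nilpotent, and rationalization of nilpotent groups is exact \cite{HMR}. The long exact sequences then show that the components of $Y_q$ are nilpotent and are rationalized by those of $Y'_q$.

The components of $Y_q$ over the component of $y\in Y_{q-1}$ form either the empty set or a torsor over the cokernel of $\pi_1(Y_{q-1},y)\to\pi_1B_q$. This cokernel is a finitely generated abelian group, and its counterpart for $Y'_q$ is its rationalization. The map between the two cokernels has finite kernel. So $\pi_0Y_q\to\pi_0Y'_q$ is finite-to-one.
\end{proof}

\section{Relative formality along an immersion}\label{S:formality}

The purpose of this section is to prove the following result.

\begin{thm}\label{T:relative}
For $c\geq3$, the homotopy class of $\rho\varphi_f\colon E_{TM}\to P$ depends only on $\theta(f)$. If $\theta(f)=0$, it is the class of the trivial map.
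\end{thm}

The fiber in \eqref{E:sections} is known by the following theorem. It is stated in \cite{FTW17} for one-colored topological operads. Their derived mapping spaces agree with ours, since $P(0)$ and $P(1)$ are contractible.

\begin{thm}[Fresse--Turchin--Willwacher \cite{FTW17}]\label{T:FTW}
For $1\leq l\leq n-2$, the space $\Map(E_l,P)$ is connected and simply connected, and
$$\pi_i\Map(E_l,P)\cong H_{i-l-1}\big(\HGC_{\widetilde H^*(S^l),n}\big).$$
\end{thm}

In this complex every hair is labeled by the generator of $\widetilde H^l(S^l)$, and the differential only splits vertices. The connectedness assertion is the rational relative formality theorem of \cite{FW}.

Let $d$ be the degree of $\theta(f)$. Thus $d=c$ for $c$ even and $d=2c-2$ for $c$ odd. Note that $d$ is always even.

\begin{lemma}\label{L:count}
For $i\leq m$, the group $\pi_i\Map(E_m,P)$ is $\Q$ if $i=d$ and is zero otherwise.
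\end{lemma}

\begin{proof}
The complex of Theorem~\ref{T:FTW} splits according to the number of hairs $h$ and the first Betti number $g$. By \eqref{E:degree}, a graph $\Gamma$ contributes in degree
$$i=|\Gamma|-mh+m+1\geq(c-2)h+(n-3)(g-1)+m+1.$$
If $g\geq1$, this exceeds $m$. So only trees matter.

The homology of the tree part is computed in \cite{AT2}, as follows. Trees with $h$ numbered hairs have as homology the arity $h-1$ part of the Lie operad, up to a shift and a sign twist. After symmetrizing the hairs we obtain a quotient of the length $h-1$ part of a free graded Lie algebra on one generator. This vanishes for $h\geq4$.

For $h=2$ the only tree is the single edge. Its symmetry acts by $(-1)^{c}$, and it lies in degree $i=c$. For $h=3$ the only tree is the tripod. A transposition of its hairs acts by $(-1)^{c-1}$, and it lies in degree $i=2c-2$. Exactly one of the two survives, and it lies in degree $d$.
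\end{proof}

We also need a fact about Grassmannians. Let $\widetilde\Gr_j$ be the Grassmannian of oriented $m$-planes in $\R^{m+j}$. Let $\theta\in H^d(\widetilde\Gr_c)$ be the Euler class of $\gamma^\perp$ if $c$ is even, and its top Pontryagin class if $c$ is odd.

\begin{lemma}\label{L:kernel}
If $d\leq m$, the kernel of $H^d(\widetilde\Gr_c)\to H^d(\widetilde\Gr_{c-2})$ is spanned by $\theta$.
\end{lemma}

\begin{proof}
For $j\geq1$, the map $\widetilde\Gr_j\to BSO(j)$ classifying $\gamma^\perp$ has fiber $SO(m+j)/SO(m)$, which is $(m-1)$-connected. If $m$ is even, then $H^m$ of this fiber is one-dimensional. It is spanned by the restriction of $e(\gamma)$, since $\gamma$ restricts to the tangent bundle on the bottom sphere $S^m$. As $d$ is even, the Serre spectral sequence gives
$$
H^d(\widetilde\Gr_j)=\begin{cases}
H^d(BSO(j))&\text{if }d<m,\\
H^d(BSO(j))\oplus\Q\, e(\gamma)&\text{if }d=m.
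\end{cases}
$$
These decompositions are compatible with restriction from $j=c$ to $j=c-2$. The kernel in question is therefore that of $H^d(BSO(c))\to H^d(BSO(c-2))$. The kernel of this map of graded rings is generated by the Euler class if $c$ is even, and by the top Pontryagin class if $c$ is odd. In both cases the generator has degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:relative}]
By \eqref{E:sections}, we are comparing sections of a fibration over $M$ with fiber $X=\Map(E_m,P)$. This fibration has a preferred section, the trivial map. If $d>m$, then $X$ is $m$-connected by Lemma~\ref{L:count}. All sections are then homotopic, and we are done.

Suppose that $d\leq m$. The groups $\pi_dX\cong\Q$ form a local system $\calQ$ on $BO(m)$, which we trivialize over $BSO(m)$. By Lemma~\ref{L:count}, $X$ has no other homotopy groups in degrees up to $\dim M$. So sections over $M$ are classified up to homotopy by their primary difference from the trivial section, an element of $H^d(M;\calQ)$. Let $o(f)$ be this class for $\rho\varphi_f$.

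Primary differences are natural. Hence $o(f)$ is the pullback, under the Gauss map of $f$, of the primary difference
$$o\in H^d(\Gr_m(\R^n);\calQ)$$
between $\rho\tau_n$ and the trivial map. Over $\Gr_m(\R^{n-2})$, the map $\rho\tau_n$ factors through a map $E_{n-2}\to P$. That map is homotopic to the trivial one, because $\Map(E_{n-2},P)$ is connected by Theorem~\ref{T:FTW}. Thus $o$ vanishes on $\Gr_m(\R^{n-2})$.

By Lemma~\ref{L:kernel}, the pullback of $o$ to $\widetilde\Gr_c$ is $\lambda\theta$, for some $\lambda\in\Q$ depending only on $m$ and $n$. The pullback of $o(f)$ to $\widetilde M$ is therefore $\lambda\theta(f)$. Since $H^d(M;\calQ)\to H^d(\widetilde M;\Q)$ is injective by the transfer, $\theta(f)$ determines $o(f)$, and $\theta(f)=0$ implies $o(f)=0$.
\end{proof}

\section{Non-formality in odd codimension}\label{S:odd}

In this section $M$ is closed, connected and oriented, $f$ is an embedding, and $c=2k+1$. We identify $M$ with its image. We assume that $m\geq4k$, since otherwise $p_k(\nu)$ vanishes for dimension reasons.

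The \emph{Gauss class} of $f$ is the restriction of $\omega_{12}$ to $\Conf(2,M)\subset\Conf(2)$. Call $a\in H^{n-1}(M^2)$ a \emph{Gauss extension} if it restricts to the Gauss class and the exchange of the two factors multiplies it by $(-1)^n$. With subscripts denoting pullbacks along projections, set
$$\Ar(a)=a_{12}a_{23}+a_{23}a_{31}+a_{31}a_{12}\in H^{2n-2}(M^3).$$
Let $\Delta\in H^m(M^2)$ be the class of the diagonal. We compute $\Ar(a)$ in two ways, first geometrically and then using formality.

\begin{prop}\label{P:Massey}
Every Gauss extension $a$ satisfies
$$\Ar(a)=\pm\tfrac14\,\Delta_{12}\Delta_{13}\cdot\mathrm{pr}_1^*\,p_k(\nu).$$
\end{prop}

\begin{proof}
Let $\pi\colon W\to M$ be the unit sphere bundle of $\nu$, and let $u\in H^{2k}(W)$ be the Euler class of its vertical tangent bundle. Then $H^*(W)$ is free over $H^*(M)$ on $1$ and $u$. We have $u^2=p_k(\nu)$, and the fiberwise antipodal map sends $u$ to $-u$. Choose $\varepsilon>0$ so that the closed $2\varepsilon$-neighborhood of $M$ is tubular. We write points of $W$ as pairs $(x,v)$, with $v$ a unit normal vector at $x$.

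Let $L\in H^{n-1}(W\times M)$ be the pullback of $\omega_{12}$ under
$$((x,v),y)\longmapsto(x+\varepsilon v,\,y).$$
We claim that
\begin{equation}\label{E:L}
L=a+\kappa\,\Delta\, u,\qquad\kappa=\pm\tfrac12.
\end{equation}
Away from the submanifold $\{x=y\}\cong W$ we may shrink $\varepsilon$ to zero, so $L-a$ vanishes there. By the Gysin sequence,
$$L=a+\Delta(\kappa u+z)$$
for some $\kappa\in\Q$ and $z\in H^{2k}(M)$. A fiber of $W$ links $M$ once, and $u$ evaluates to $2$ on it. Hence $\kappa=\pm\frac12$.

To eliminate $z$, consider on $W\times W$ the two maps which send $((x,v),(y,w))$ to $(x+\varepsilon v,y)$ and to $(x,y+\varepsilon w)$. The exchange of factors multiplies $\Delta$ by $(-1)^m$, and $n+m$ is odd. So the two pullbacks of $\omega_{12}$ are
$$a+\Delta(\kappa u_1+z)\qquad\text{and}\qquad a-\Delta(\kappa u_2+z).$$
Off the diagonal of $W\times W$, the two maps are joined in $\Conf(2)$ by the homotopy $(x+(1-t)\varepsilon v,\,y+t\varepsilon w)$. The difference $\Delta(\kappa u_1+\kappa u_2+2z)$ is therefore a multiple of the class of that diagonal.

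That class is $\pm\frac12\Delta(u_1+u_2)$. Indeed, the class of the diagonal in $W\times_MW$ restricts to $\pm u$ on the diagonal and to zero on the antidiagonal, which forces it to be $\pm\frac12(u_1+u_2)$. Comparing the terms that involve neither $u_1$ nor $u_2$ gives $\Delta z=0$. This proves \eqref{E:L}.

Now map $W\times W\times M$ to $\Conf(3)$ by
$$((x_1,v_1),(x_2,v_2),x_3)\longmapsto(x_1+2\varepsilon v_1,\ x_2+\varepsilon v_2,\ x_3).$$
The three points lie at different distances from $M$, so they are distinct. By \eqref{E:L}, the classes $\omega_{12}$, $\omega_{13}$ and $\omega_{23}$ pull back to
$$a_{12}+\kappa\Delta_{12}u_1,\qquad a_{13}+\kappa\Delta_{13}u_1,\qquad a_{23}+\kappa\Delta_{23}u_2.$$
Insert these in the three-term relation, and expand in the basis $1,u_1,u_2,u_1u_2$ over $H^*(M^3)$. Apart from $\Ar(a)$, the only contribution to the coefficient of $1$ is $\pm\kappa^2\Delta_{12}\Delta_{13}u_1^2$, which comes from $\omega_{31}\omega_{12}$. Since $u_1^2=\mathrm{pr}_1^*p_k(\nu)$, the result follows.
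\end{proof}

\begin{prop}\label{P:homog}
If $F_f$ is formal, then there is a Gauss extension $a$ with $\Ar(a)=0$.
\end{prop}

\begin{proof}
By \eqref{E:formal} there is a natural map $F_f\to\Phi\circ\pi_0$ which is objectwise a rationalization. The embedding $f$ defines a point of $\holim F_f$. By Lemma~\ref{L:cofinal}, its image in $\holim\Phi\circ\pi_0$ is a natural family of maps $\psi_S\colon M^S\to\Phi(S)$. Put $a'=\psi_2^*\omega_{12}$. Naturality shows that $a'$ has the required symmetry and that $\Ar(a')=0$. It remains to prove that $a'$ restricts to a nonzero multiple of the Gauss class.

Over $\calO_S^\circ$ all the maps in $F_f$ are equivalences, so $F_f$ defines a fibration over $\Conf(S,M)$. The evaluation maps $F_f(U)\times U_\alpha\to\Conf(S)$ trivialize this fibration. In this trivialization, the section defined by $f$ is the graph of the inclusion $\Conf(S,M)\subset\Conf(S)$. The map $F_f\to\Phi\circ\pi_0$ thus gives maps
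$$\chi_S\colon\Conf(S,M)\times\Conf(S)\longrightarrow\Phi(S).$$
They are compatible with permuting and forgetting points, they are rational equivalences on the second factor, and they agree with $\psi_S$ on the graph. Since $\Conf(2,M)$ is connected,
$$\chi_2^*\omega_{12}=\mu\,\omega_{12}+b,\qquad\mu\in\Q^\times,\quad b\in H^{n-1}(\Conf(2,M)).$$
We show that $b=0$. Then $a=a'/\mu$ is the desired class.

If $n$ is odd, the relation $\omega_{12}^2=0$ gives $2\mu\, b\,\omega_{12}=0$, so $b=0$.

If $n$ is even, pull back the three-term relation along $\chi_3$. The coefficient of $\omega_{12}$ gives $b_{23}=b_{31}$ in $H^*(\Conf(3,M))$. Now $m$ is odd, so $M$ has a nowhere vanishing vector field. Define $\Conf(2,M)\to\Conf(3,M)$ by placing $x_3$ close to $x_1$ in the direction of this field. The pullback of $b_{23}$ is $b$ with its two arguments exchanged. The pullback of $b_{31}$ comes from $H^{n-1}(M)$, which is zero. Hence $b=0$.
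\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We can now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{T:formal}]
Part (i) follows from Theorem~\ref{T:relative} and \eqref{E:formal}, since $F_f^\Q=F_{\rho\varphi_f}$.

For (ii), suppose first that $c$ is even. Then $e(\nu)=0$ by \cite[Corollary 11.4]{MS}, so $F_f$ is formal by (i). Suppose next that $c=2k+1$. If $p_k(\nu)=0$, then again $F_f$ is formal by (i). Conversely, if $F_f$ is formal, then Propositions~\ref{P:Massey} and~\ref{P:homog} give
$$\Delta_{12}\Delta_{13}\cdot\mathrm{pr}_1^*\,p_k(\nu)=0.$$
Integrating over the second and third factors of $M^3$ yields $p_k(\nu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:even}]
Consider the maps
$$\bEmb_f(M,\R^n)\simeq\holim F_f\longrightarrow\holim F_f^\Q\simeq\holim\Phi\circ\pi_0\simeq\MC_\bullet(\HGC_{A,n}).$$
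The first equivalence is \eqref{E:GKW}, the second comes from Theorem~\ref{T:formal}(i), and the third is Proposition~\ref{P:limit}. The arrow has the asserted properties by Proposition~\ref{P:rat}. The homotopy groups of the Maurer--Cartan space at $\beta$ are the homology groups of the twisted complex by \cite{Be}; as usual, $\pi_1$ is rationalized in the sense of Malcev. The corollary follows because $e(\nu)=0$ for an embedding of a closed orientable manifold.
\end{proof}

Both sides of Theorem~\ref{T:formal}(ii) occur for the projective planes.

\begin{eg}
Let $M$ be $\mathbb{C}P^2$, $\mathbb{H}P^2$ or $\mathbb{O}P^2$, of dimension $2r$ with $r=2,4,8$. A cdga model is $A=\Q[x]/(x^3)$ with $|x|=r$. The Veronese embedding places $M$ in $S^{3r+1}$, and hence in $\R^{3r+1}$. In all three cases the stable normal bundle has $p_{r/2}=-3x^2$. So the diagram $F_f$ is not formal for any embedding in $\R^{3r+1}$.

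Since $-3x^2$ is not a square, $M$ does not immerse in $\R^{3r}$. No immersion in $\R^{3r+2}$ is therefore flat, and \cite{FTW20} does not apply. Corollary~\ref{C:even} does apply, to every embedding $f$ in $\R^{3r+2}$.

By \eqref{E:degree}, a labeled graph has degree at least $rh+(3r-1)(g-1)$. This is positive except for the single edge, whose degree is odd for all labels. So zero is the only Maurer--Cartan element. We conclude that $\bEmb_f(M,\R^{3r+2})$ has finitely many components, and that each of them satisfies
$$\pi_i\,\bEmb_f(M,\R^{3r+2})\otimes\Q\cong H_i\big(\HGC_{\Q[x]/(x^3),\,3r+2}\big)\qquad\text{for all }i\geq1.$$
\end{eg}

\end{document}
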